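# A direct proof of the Biskup–Louidor theorem on the extreme local maxima of the planar Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the extreme local maxima of the two-dimensional discrete Gaussian free field converge to a Cox process. Slepian's inequality squeezes their Laplace functional between two quantities, which we evaluate by one first-moment and one second-moment estimate. No earlier result on extremes of the free field or of branching processes is assumed.

## 1. Introduction

Let $V_N=(0,N)^2\cap\mathbb Z^2$. The discrete Gaussian free field (DGFF) $h$ is the centered Gaussian field, zero outside $V_N$, whose covariance is the Green function of simple random walk killed on leaving $V_N$. Put $g=2/\pi$ and $m_N=\sqrt g\,(2\log N-\frac34\log\log N)$. Given radii $r_N$, define
$$\eta_N=\sum_{x\in V_N}\mathbf 1\Big\{h_x=\max_{|y-x|_1\le r_N}h_y\Big\}\,\delta_{(x/N,\;h_x-m_N)} .$$

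**Theorem** (Biskup and Louidor [BL, Theorem 1.1]). *There is an a.s. finite random measure $Z$ on $[0,1]^2$, with $Z(O)>0$ a.s. for every nonempty open $O$, such that the following holds. Whenever $r_N\to\infty$ and $r_N/N\to0$, the process $\eta_N$ converges in law, in the vague topology, to the Poisson process with random intensity $Z(du)\otimes e^{-\alpha t}dt$, where $\alpha=2/\sqrt g$.*

### Earlier proofs

The proof in [BL] starts from three substantial inputs:

- tightness of the maximum [BZ];
- the size and separation of the near-maximal level sets [DZ];
- the sharp tail and convergence of the maximum [BDZ].

It strengthens the level-set bound and shows that subsequential limits are invariant under independent diffusion of their points. It classifies such limits by the theorems of Liggett and Choquet–Deny. For uniqueness of the limit, it reworks the proof of [BDZ] for maxima over several sets.

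Biskup's notes [Bi, Lectures 7–12] reprove the inputs using a concentric decomposition, but keep this architecture. Ding, Roy and Zeitouni [DRZ] treat the maximum of general log-correlated fields, and Ganguly and Nam [GN] extend the invariance argument to such fields. Both rely on a separation theorem. I know of no proof of the Theorem that avoids the invariance argument.

### What is new

The proof below uses none of the three inputs, no invariance or classification argument, and no separate uniqueness step. It rests on three observations.

1. The local maxima are squeezed between the maxima of large boxes and the maxima of small cells. With random thresholds, Slepian's inequality applies directly to the Laplace functionals of both.
2. The two resulting bounds agree, so no separation theorem is needed. After normalization, the microscopic field enters through a single number $\beta$. This number diverges with the cell size for a soft reason, while mesoscopic covariance errors change it by $O(1)$.
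3. Small covariance errors are removed by a convexity identity, without level-set estimates.

Several ingredients are borrowed in idea and proved here in the form needed. Barrier arguments are due to Bramson [Br], and sharp tails by moment methods appear in [A, BDZ]. The field $X^-$ is a version of the modified branching random walk of [BZ]. Three-scale approximations and a Slepian inequality with errors appear in [DRZ]. Bovier and Hartung [BH] used Gaussian comparison of Laplace functionals for variable-speed branching Brownian motion.

## 2. Standard tools

From now on we divide $h$ and $m_N$ by $\sqrt g$. Thus $m_N=2\log N-\frac34\log\log N$, and the target intensity is $Z(du)e^{-2t}dt$. This changes $Z$ only by a constant factor.

Let $\Pi$ be the random walk kernel, $\Pi_N$ its restriction to $V_N$, and $G_N=g^{-1}\sum_{n\ge0}\Pi_N^n$ the covariance of $h$. The letter $C$ denotes absolute constants, and $c_*=1/\sqrt{2\pi}$.

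**Green function** [LL, §§4.4, 4.6]. Let $a$ be the potential kernel divided by $g$. Then $a(0)=0$ and $a(x)=\log|x|+c_0+o(1)$ as $|x|\to\infty$, with $c_0>0$. The normalized Green function of a finite set is $E_x\,a(\text{exit point}-y)-a(x-y)$. By Donsker's theorem, there is therefore a continuous function $\gamma$ such that
$$G_N(x,y)=\log N-a(x-y)+\gamma(x/N,y/N)+o(1),\tag{1}$$
uniformly for $x/N,y/N$ in compact subsets of $(0,1)^2$.

**Markov property.** The DGFF of a set is the sum of the DGFF of any given subset and an independent centered Gaussian field.

**Slepian's inequality** [S]. If centered Gaussian vectors $h^1,h^2$ have equal variances and $\operatorname{Cov}h^1\le\operatorname{Cov}h^2$ entrywise, then $P(h^1\le t)\le P(h^2\le t)$ for every vector $t$. Inequalities between vectors are coordinatewise.

**Brownian bridges.** A bridge with positive endpoints, conditioned to stay positive, is a Bessel(3) bridge. It stochastically dominates both the unconditioned bridge and the Bessel(3) bridge from $0$ to $0$ [CH, Lemmas 2.6, 2.7]. The latter has the law of $(1-t/T)|\mathbf w_{tT/(T-t)}|$, where $\mathbf w$ is Brownian motion in $\mathbb R^3$. By the Dvoretzky–Erdős test, $|\mathbf w_t|/\log t\to\infty$ a.s.

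Put $\psi_T(t)=\log(1+\min(t,T-t))$. Let $p_T^-(x,y)\le p_T(x,y)\le p^+_T(x,y)$ be the time-$T$ transition densities of Brownian motion killed at $\psi_T$, at $0$ and at $-\psi_T$, respectively. By reflection, for $x,y>0$,
$$p_T(x,y)=c_*T^{-1/2}e^{-(x-y)^2/2T}(1-e^{-2xy/T})\le 2c_*\,xy\,T^{-3/2},\tag{2}$$
with asymptotic equality as $T\to\infty$.

**Lemma 1.** *For each $\varepsilon>0$ there is $A=A(\varepsilon)\ge1$ such that, for all $T>0$ and $x,y\ge A$,*
$$(1+\varepsilon)^{-1}p_T(x,y)\le p_T^-(x,y)\le p_T^+(x,y)\le(1+\varepsilon)p_T(x,y).$$

*Proof.* The ratio $p_T^-/p_T$ is the probability that the conditioned bridge stays above $\psi_T$. By comparison with the Bessel bridge from $0$ to $0$, it does so on $[J,T-J]$ with probability close to one if $J$ is large, uniformly in $T,x,y$. At the remaining times $\psi_T\le\log(1+J)$, and comparison with the unconditioned bridge gives the same conclusion once $A$ is large. This proves the first inequality.

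The average of a path above $\psi_T$ and a path above $-\psi_T$ is positive. Log-concavity of Gaussian measures therefore gives $p_T^-p_T^+\le p_T^2$, which proves the last inequality. ∎

## 3. Two branching fields

For $u,v\in[0,1)^2$ and $t\ge0$, define two positive semidefinite kernels. Let $c_t^+(u,v)$ be the indicator that $u,v$ lie in the same half-open dyadic square with side in $(e^{-t}/2,e^{-t}]$. Let
$$c_t^-(u,v)=(1-e^t|u_1-v_1|)_+\,(1-e^t|u_2-v_2|)_+ .$$
Both vanish when $|u-v|_\infty\ge e^{-t}$. Let $X^\pm$ be centered Gaussian with
$$\operatorname{Cov}(X^\pm_t(u),X^\pm_{t'}(v))=\int_0^{t\wedge t'}c^\pm_r(u,v)\,dr.$$
For each $u$, the process $X^\pm_\cdot(u)$ is a standard Brownian motion.

For $T\ge1$ put $\mu_T=2T-\frac34\log T$ and $\theta=\mu_T/T\in[\frac32,2]$. Given $z$, write $B_t(u)=z+\theta t-X_t^\pm(u)$. Then $X_T^\pm(u)+Y>\mu_T+z$ means $B_T(u)<Y$.

Up to any stopping time $\sigma\le T$, the law of $B(u)$ has density $e^{\theta(B_\sigma-z)-\theta^2\sigma/2}$ with respect to the law $P_0$ of driftless Brownian motion started at $z$. Also, for $0\le t\le T$,
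$$e^{-\theta^2t/2}\le e^{-2t}\,T^{3t/(2T)}\le e^{-2t}(1+t)^{3/2},\qquad\text{and}\qquad e^{-\theta^2T/2}\sim e^{-2T}T^{3/2}.\tag{3}$$
Below, $\mathcal V$ is a finite subset of $[0,1)^2$, $\varepsilon\in(0,1]$, and $A=A(\varepsilon)$.

**Proposition 2** (upper bound). *Let $(Y_u)_{u\in\mathcal V}$ be a family of $[-\infty,\infty)$-valued random variables, independent of $X^+$. For $z\ge1$ and $T\ge T_0(z,\varepsilon)$,*
$$P\Big(\max_{u\in\mathcal V}(X_T^+(u)+Y_u)>\mu_T+z\Big)\le(z+A)e^{-2z}\Big(C+(1+2\varepsilon)c_*e^{-2T}\sum_uE\big[((Y_u)_++A)e^{2Y_u}\big]\Big).$$

*Proof.* We first bound the probability that some path $B(u)$ hits $-\psi_T$. Let $\sigma$ be the hitting time for one path, with $\sigma=\infty$ if there is no hit. For integers $0\le j<T$ we claim that
$$P_0(j<\sigma\le j+1)\le C(z+\psi_T(j))(1+j)^{-3/2}.$$
This is trivial for $j=0$. For $j\ge1$, note that $\psi_T\le\psi_j+\psi_T(j)$ on $[0,j]$. So $B+\psi_T(j)$ must stay above $-\psi_j$ on $[0,j]$, reach some $y>0$ at time $j$, and then be at most $1$ within unit time. Raise both endpoints by $A(1)$ and apply Lemma 1 and (2). The density at $y$ is then at most $C(z+\psi_T(j))(1+y)j^{-3/2}$. The final descent has probability at most $Ce^{-y}$. Integrating over $y$ proves the claim.

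There are at most $Ce^{2j}$ distinct paths up to time $j+1$. By the change of measure and (3), the probability that some path hits is at most
$$Ce^{-\theta z}\sum_{j<T}(z+\psi_T(j))e^{-\theta\psi_T(j)}\le Cze^{-\theta z}.$$

Next, given $Y_u$, the probability that $B(u)$ avoids $-\psi_T$ and ends below $Y_u$ is
$$e^{-\theta^2T/2}\int_0^{(Y_u)_+}e^{\theta(y-z)}p_T^+(z,y)\,dy\le(1+\varepsilon)c_*e^{-2T}(z+A)e^{-\theta z}((Y_u)_++A)e^{2Y_u}.$$
Here we used $p_T^+(z,y)\le p_T^+(z+A,y+A)$, Lemma 1, (2) and (3). Sum over $u$ and note that $\theta\to2$. ∎

Put $F(y)=(1+y_+)e^{2y}$.

**Proposition 3** (lower bound). *For each $\kappa\ge1$ there is $\beta_0(\varepsilon,\kappa)$ with the following property. Let $Y$ satisfy $Ee^{2Y}=1$ and $\beta:=EF(Y)\in[\beta_0,\infty)$. Let $(Y_u)_{u\in\mathcal V}$ be independent of $X^-$, with each $Y_u$ distributed as $Y$. Assume that:*

- *$E[F(Y_u)F(Y_v)]\le\kappa\beta^2$ for $u\ne v$;*
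- *$\#\{v\in\mathcal V:|u-v|_\infty\le e^{-t}\}\le\kappa e^{2(T-t)}$ for $u\in\mathcal V$ and $0\le t\le T$.*

*Then for $z\ge\beta$, and for $T$ large in terms of $z$, $\varepsilon$ and the law of $Y$,*
$$P\Big(\max_{u\in\mathcal V}(X_T^-(u)+Y_u)>\mu_T+z\Big)\ge(1-2\varepsilon)\,c_*\beta\,|\mathcal V|e^{-2T}\,ze^{-2z}.$$

*Proof.* Put $D=\sqrt\beta$ and
$$\mathcal E_u=\{B(u)>D+\psi_T\text{ on }[0,T],\ B_T(u)<Y_u\}.$$
The change of measure, Lemma 1, (2), (3) and Fatou's lemma give
$$\begin{aligned}\liminf_{T\to\infty}e^{2T}P(\mathcal E_u)&\ge\frac{2c_*}{1+\varepsilon}(z-D)e^{-2z}\,E\int_{D+A}^{\infty}\mathbf 1_{\{y<Y\}}(y-D)e^{2y}dy\\&\ge\frac{c_*}{1+\varepsilon}(z-D)e^{-2z}(\beta-1-D-A),\end{aligned}\tag{4}$$
because the integral is at least $\frac12(Y-D-A)_+e^{2Y}$.

For pairs, condition on all the $Y_u$. By (2) and (3), $\mathcal E_u$ has conditional probability at most $Ce^{-2T}ze^{-2z}F(Y_u)$.

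For $v\ne u$ let $t=\min(T,\log(1/|u-v|_\infty))$ and $r=T-t$. After time $t$ the two paths have independent increments. On $\mathcal E_v$ we have $B_t(v)=D+x$ with $x>\psi_T(t)$. From there, the probability of staying above $D$ and ending below $Y_v$ is
$$e^{-\theta^2r/2}\int_0^{(Y_v-D)_+}e^{\theta(y-x)}p_r(x,y)\,dy\le Ce^{-2r}(1+x)e^{-\theta x}e^{-2D}F(Y_v).$$
For $r\ge1$ this follows from (2) and (3). For $0\le r<1$ it holds because $p_r(x,y)dy$ has mass at most one.

We have $(1+x)e^{-\theta x}\le Ce^{-5\psi_T(t)/4}$. At most $\kappa e^{2(T-j)}$ points $v$ have $t\in[j,j+1)$, and $\sum_{j\le T}e^{-5\psi_T(j)/4}\le C$. Hence
$$\sum_{v\ne u}P(\mathcal E_u\cap\mathcal E_v)\le C\kappa^2\beta^2e^{-2\sqrt\beta}\,e^{-2T}ze^{-2z}.$$
For large $\beta_0$, the result follows from this, (4), and the inequality $P(\bigcup_u\mathcal E_u)\ge\sum_uP(\mathcal E_u)-\sum_{u\ne v}P(\mathcal E_u\cap\mathcal E_v)$. ∎

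## 4. Slepian's inequality with errors

A *noise* is a family of independent centered normal variables with variances at most $1$.

**Lemma 4.** *Let $\zeta$ be a noise independent of $h$, and let $\Delta\subset V_N$. For $z\ge1$, $t\le z$ and $N\ge N_0(z)$,*
$$P\big(\max_\Delta(h+\zeta)>m_N+t\big)\le Cze^{-2z}\big(1+e^{3(z-t)}|\Delta|/N^2\big).$$

*Proof.* Adding an independent centered Gaussian field decreases the probability by at most a factor $2$, since that field is nonnegative at the maximizer with probability at least $\frac12$. So we may replace $h$ by the DGFF of the concentric box of side $3N$, plus one normal variable of large constant variance common to all sites.

Put $T=\log N$, so that $\mu_T=m_N$. By (1), the resulting field, including $\zeta$, has variances in $[T,T+C]$. Its off-diagonal covariances are at least $\log(N/|x-y|_\infty)$, hence at least those of $X_T^+(x/N)$. By Slepian's inequality we may replace it by $X_T^+(x/N)+Y_x$, with independent centered normals $Y_x$ of bounded variance. Apply Proposition 2 with $\varepsilon=1$ to the variables $Y_x+z-t$. ∎

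We use two consequences. Taking $t=z=b\ge1$ gives, for $N\ge N_0(b)$,
$$P\big(\max(h+\zeta)>m_N+b\big)\le Ce^{-b}.\tag{5}$$
Taking first $z$ large and then $\delta$ small gives, for every $\lambda>0$,
$$\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \sup_{|\Delta|\le\delta N^2}P\big(\max_\Delta h>m_N-\lambda\big)=0.\tag{6}$$

**Lemma 5.** *Let $0<\varepsilon\le\frac1{16}$, $b\ge1$ and $N\ge N_0(b)$. Let $h^1,h^2$ be centered Gaussian fields on $U\subset V_N$, one of which is $h|_U$. Suppose their variances differ by at most $\varepsilon$, and $\operatorname{Cov}h^1\le\operatorname{Cov}h^2+\varepsilon$ entrywise. Then for all $t\in[-b,\infty]^U$,*
$$P(h^1\le m_N+t)\le P(h^2\le m_N+t+4b\sqrt\varepsilon)+Ce^{-b}.$$

*Proof.* Put $\delta=\sqrt{2\varepsilon}$. Let $\zeta$ be a noise with $\delta^2\operatorname{Var}\zeta_x=\operatorname{Var}h^2_x+\varepsilon-\operatorname{Var}h^1_x$, and let $\mathcal N$ be an independent standard normal.

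For any vector $\varphi$ we have $\varphi+\delta\zeta=(1-\delta)\varphi+\delta(\varphi+\zeta)$. So for $t\ge-b$,
$$\varphi\le m_N+t\ \text{ and }\ \varphi+\zeta\le m_N+b\quad\Longrightarrow\quad\varphi+\delta\zeta\le m_N+t+2\delta b.\tag{7}$$

Suppose $h^1=h|_U$. Pass from $h$ to $h+\delta\zeta$ by (7) and (5). Pass next to $h^2+\sqrt\varepsilon\mathcal N$ by Slepian's inequality, and then to $h^2$ by $P(|\mathcal N|>b)\le Ce^{-b}$.

Suppose $h^2=h|_U$. All eigenvalues of $G_N=g^{-1}(\mathrm{Id}-\Pi_N)^{-1}$ are at least $\pi/4$. So we can write $h^2=\varphi+\delta\zeta$ with $\varphi$ centered Gaussian and independent of $\zeta$. Pass from $h^1$ to $\varphi+\sqrt\varepsilon\mathcal N$ by Slepian's inequality, then to $\varphi$, and then to $h^2$ by (7). Here (5) applies because $\varphi+\zeta$ has the law of $h|_U$ plus an independent noise.

In both cases the total shift is $(2\sqrt2+1)b\sqrt\varepsilon\le4b\sqrt\varepsilon$. ∎

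## 5. The two comparison fields

Fix $\varepsilon\in(0,\frac1{16}]$. We choose integers $M,R,K$ in this order, each large in terms of $\varepsilon$ and the preceding ones. We let $N\to\infty$ last. Constants $C_\varepsilon$ depend only on $\varepsilon$ and $M$.

### Boxes and cells

Put $S=N/K$ and $I=\mathbb Z^2\cap[\varepsilon K,(1-\varepsilon)K]^2$. The *boxes* are $Q_i=Si+[0,(1-\varepsilon)S]^2$, for $i\in I$. The *cells* are those sets $\mathbb Z^2\cap(v+[0,(1-\varepsilon)R]^2)$, with $v\in R\mathbb Z^2$, that lie in a box. We label a cell in $Q_i$ by its corner $v$ and put $\bar v=v/S-i\in[0,1)^2$.

Let $U$ be the union of the cells. Then $|V_N\setminus U|\le C\varepsilon N^2$. Distinct boxes are at least $\varepsilon S$ apart, and distinct cells are at least $\varepsilon R$ apart.

### The fine field

Let $k(x)$ be the normalized Green function from $0$ to $x$ of the disc $\{|x|<2R\}$, and put $L=\log(2R)+c_0$. The exit-point formula gives
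$$k(x)=(L-a(x))_++o(1)\quad\text{as }R\to\infty,\text{ uniformly on }\mathbb Z^2.\tag{8}$$
The function $g(\mathrm{Id}-\Pi)k$ equals $\delta_0$ minus the exit distribution, which is symmetric. So $k$ has nonnegative Fourier transform.

Let $W$ be the stationary centered Gaussian field with covariance $k$, and let $W^*_v$ be its maximum over the cell $v$. Define
$$H=Ee^{2W_v^*},\qquad Y_v=W_v^*-\tfrac12\log H,\qquad\beta=EF(Y_v).$$
Thus $Ee^{2Y_v}=1$. We never need the asymptotics of $H$ or $\beta$.

**Lemma 6.** *For large $R$ we have $\beta\ge c_*\sqrt{\log R}$, and $E[F(Y_v)F(Y_{v'})]\le C_\varepsilon\beta^2$ for distinct cells $v,v'$.*

*Proof.* Put $\sigma^2=k(0)\ge\log R$. We use a factorization known from Gaussian anti-concentration [CCK]. The density of $W_v^*$ at $w$ is the $N(0,\sigma^2)$ density times
$$\sum_xP(W_y\le w\text{ for all }y\mid W_x=w),$$
where $x,y$ range over the cell. This factor is nondecreasing in $w$. Indeed, given $W_x=w$, the variables $W_y-w$ have means $(k(x-y)/k(0)-1)w$ and covariances not depending on $w$.

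Hence the law of $W^*_v$ tilted by $e^{2Y_v}$ has a nondecreasing density with respect to $N(2\sigma^2,\sigma^2)$, and so dominates that law. Also $H\le R^2e^{2\sigma^2}\le e^{4\sigma^2}$. So under the tilt, $Y_v$ dominates $N(0,\sigma^2)$. This gives $\beta\ge c_*\sigma$.

For the second claim, multiply the covariances between the two cells by $r\in[0,1]$, and let $J(r)$ be the resulting value of $E[F(Y_v)F(Y_{v'})]$. Gaussian interpolation gives
$$J'(r)=E[k(x^*-y^*)F'(Y_v)F'(Y_{v'})],$$
where $x^*,y^*$ are the two maximizers. We have $0\le F'\le3F$, and $k(x^*-y^*)\le C_\varepsilon$ by (8). So $J'\le C_\varepsilon J$, while $J(0)=\beta^2$. ∎

### The coarse field

Put $q(j)=g^{-1}\sum_{n<2M}\Pi^n(0,j)$ and $s=q(0)$. The function $q$ is nonnegative and has finite support. By recurrence, it tends to infinity pointwise as $M\to\infty$. It is positive semidefinite because $\sum_{n<2M}r^n\ge0$ on $[-1,1]$.

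For $\varepsilon K>2M$ and $i,j\in I$,
$$G_K(i,j)-q(i-j)=(\Pi_K^MG_K\Pi_K^M)(i,j),$$
which is a covariance. Let $(\Phi_i)_{i\in I}$ be centered Gaussian with this covariance.

### Assembly

Put $T=\log S-s-L$ and $\rho=2e^{c_0+s}$. In each box the points $\bar v$ lie on a grid of mesh $R/S=e^{-T}/\rho$. Their number is $(\nu+o(1))e^{2T}$, where $\nu=(1-\varepsilon)^2\rho^2\ge1$.

Take the following objects, independent of each other and of $\Phi$:

- for each box $i$, copies $W^i$ and $X^{\pm,i}$ of $W$ and $X^\pm$;
- i.i.d. $N(0,2s)$ variables $\xi_v^+$, one for each *cell*;
- a centered Gaussian family $\xi_i^-$, one for each *box*, with covariance $2q(i-j)$.

For $x$ in the cell $v$ of the box $Q_i$, set
$$h_x^+=\Phi_i+\xi_v^++X_T^{+,i}(\bar v)+W_x^i,\qquad h_x^-=\Phi_i+\xi_i^-+X_T^{-,i}(\bar v)+W_x^i.$$

**Lemma 7.** *On $U$, the variances of $h^\pm$ are within $\varepsilon$ of those of $h$, and*
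$$\operatorname{Cov}h^+-\varepsilon\le G_N\le\operatorname{Cov}h^-+\varepsilon.$$

*Proof.* Write $\approx$ for equality up to a uniform error that is arbitrarily small when $R,K,N$ are large. For $x\in Q_i$ and $y\in Q_j$, formula (1) gives
$$G_N(x,y)\approx G_K(i,j)+a(i-j)+\log S-a(x-y).\tag{9}$$

*Different boxes.* Here $\operatorname{Cov}(h^\pm_x,h^\pm_y)=G_K(i,j)\mp q(i-j)$, while
$$G_N(x,y)-G_K(i,j)\approx a(i-j)-c_0-\log(|x-y|/S).$$
The ratio $|x-y|/S$ is at least $\varepsilon$ and within $2$ of $|i-j|$. So the right side is bounded in terms of $\varepsilon$ alone, and it tends to $0$ as $|i-j|\to\infty$. For large $M$, its absolute value is therefore at most $q(i-j)+\varepsilon/2$.

*The same box.* By (8) and (9),
$$\operatorname{Var}h_x^\pm=G_K(i,i)+s+T+k(0)\approx G_N(x,x).$$
So it suffices to compare half the mean square increments between $x$ and $y$. For $h$ this quantity is $\approx a(x-y)$, and for $W$ it is $\approx\min(a(x-y),L)$. Let $d^\pm$ be the contribution of the other terms of $h^\pm$, and put $d=(a(x-y)-L)_+$. It is enough to show that $d^+\ge d$ and $d^-\le d+\varepsilon/2$.

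Within one cell, $d=d^\pm=0$. For distinct cells $v,v'$, put $\ell=|v-v'|_\infty/R\ge1$. Then $|d-\log\ell|\le C$ and $|\bar v-\bar v'|_\infty=\ell e^{-T}/\rho$. The definitions of $c_t^\pm$ give
$$d^+\ge2s+\log(\ell/\rho)\ge d+s-C,$$
$$d^-\le\int_{-\infty}^T\min(1,2\ell e^{t-T}/\rho)\,dt\le\log(1+6\ell/\rho)\le d+C/\rho.$$
Both bounds suffice for large $M$, since $s$ and $\rho$ tend to infinity with $M$. ∎

## 6. The Laplace functional

Define
$$z_i=2\log K-\Phi_i+2L-\tfrac12\log H,\qquad w_i=2c_*\nu\beta\,(z_i)_+e^{-2z_i},\qquad Z_\varepsilon=\sum_{i\in I}w_i\,\delta_{i/K}.$$
The law of $Z_\varepsilon$ does not depend on $N$. Since $m_N=\mu_T+2\log K+2s+2L+o(1)$, a cell $v$ in $Q_i$ satisfies
$$\max_{\text{cell }v}h^\pm-m_N=X_T^{\pm,i}(\bar v)+Y_v+(\xi^\pm-2s)-\mu_T-z_i+o(1).\tag{10}$$
Here $Y_v$ is computed from $W^i$, $\xi^\pm$ stands for $\xi_v^+$ or $\xi_i^-$, and the $o(1)$ is deterministic. Note that $Ee^{2(\xi^\pm-2s)}=1$.

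By Lemma 6, we can take $R$ so large that Proposition 3 applies in each box, with $\kappa=C_\varepsilon$, and that $\beta\ge C_\varepsilon/\varepsilon$ for the constants $C_\varepsilon$ below.

Next let $z_0$ be large in terms of $\varepsilon,M,R$, and put $\mathcal G=\{\min_iz_i\ge z_0\}$. On $\mathcal G$ we then have $A\le\varepsilon z_i$ and $C_\varepsilon w_i\le\varepsilon$. Since $\operatorname{Var}\Phi_i\le\log K+C_\varepsilon$, the Gaussian tail bound gives
$$P(z_i<z_0)=O\big(K^{-2}(\log K)^{-1/2}\big).$$
So $P(\mathcal G)\ge1-\varepsilon$ for large $K$. None of these choices depends on $(r_N)$ or on the test function below.

Let $\mathcal F$ be the class of continuous $f:[0,1]^2\times\mathbb R\to[0,\infty)$ that are nondecreasing in the second variable $t$ and, for some $\lambda>0$, vanish for $t\le-\lambda$ and do not depend on $t$ for $t\ge\lambda$. Put
$$\hat f(u)=\int(1-e^{-f(u,t)})e^{-2t}\,dt.$$
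The symbol $\omega$ denotes nonnegative numbers that depend only on $f$ and $\varepsilon$ and tend to $0$ as $\varepsilon\to0$. Its value may change from line to line.

**Proposition 8.** *For $f\in\mathcal F$,*
$$Ee^{-Z_\varepsilon(\hat f+\omega)}-\omega\le\liminf_{N\to\infty}Ee^{-\eta_N(f)}\le\limsup_{N\to\infty}Ee^{-\eta_N(f)}\le Ee^{-Z_\varepsilon((\hat f-\omega)_+)}+\omega.$$

*Proof.* **Step 1: reduction to $h^\pm$.** Let $f_i^+(t)$ and $f_i^-(t)$ be the maximum and minimum of $f(\cdot,t)$ over $Q_i/N$. For large $N$ we have $2R\le r_N<\varepsilon S$. By (6), outside an event of probability at most $\omega$, we also have $h\le m_N-\lambda$ off $U$.

In that case, every local maximum above $m_N-\lambda$ is the maximum of its cell. Also, the maximum over $U\cap Q_i$ is a local maximum whenever it exceeds $m_N-\lambda$. Hence
$$\sum_if_i^-\Big(\max_{U\cap Q_i}h-m_N\Big)\le\eta_N(f)\le\sum_i\sum_{v\text{ in }Q_i}f_i^+\Big(\max_{\text{cell }v}h-m_N\Big).\tag{11}$$

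Take thresholds $\tau_v^+$ for the cells of $Q_i$ and $\tau_i^-$ for the box itself, independent of each other and of all the fields, with
$$P(\tau^\pm\ge t)=e^{-f_i^\pm(t)}.$$
They take values in $[-\lambda,\lambda]\cup\{\infty\}$, and Fubini's theorem gives
$$\big|\tfrac12Ee^{-2\tau^\pm}-\hat f(i/K)\big|\le\omega.\tag{12}$$
View $\tau^\pm$ as functions on $U$. Then (11) gives
$$P(h\le m_N+\tau^+\text{ on }U)-\omega\le Ee^{-\eta_N(f)}\le P(h\le m_N+\tau^-\text{ on }U)+\omega.$$

Put $b=\varepsilon^{-1/4}$ and $\delta=4\varepsilon^{1/4}$. We may assume that $\lambda+2\delta\le b$. Lemmas 5 and 7, applied given the thresholds, yield
$$P(h^+\le m_N+\tau^+-\delta)-\omega\le Ee^{-\eta_N(f)}\le P(h^-\le m_N+\tau^-+\delta)+\omega.\tag{13}$$

**Step 2: the left side of (13).** Given $\Phi$, the boxes are independent. Let $p_i$ be the conditional probability that the inequality for $h^+$ fails in $Q_i$. By (10), we can bound $p_i$ on $\mathcal G$ using Proposition 2, with $z=z_i$ and the variables
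$$Y_v'=Y_v+\xi_v^+-2s-\tau_v^++2\delta.$$
Since $(Y'_v)_+\le(Y_v)_++|\xi_v^+|+b$, independence gives
$$E\big[((Y'_v)_++A)e^{2Y_v'}\big]\le(\beta+C_\varepsilon)\,e^{4\delta}\,Ee^{-2\tau_v^+}.$$
Because $\beta\ge C_\varepsilon/\varepsilon$, both this $C_\varepsilon$ and the additive constant $C$ in Proposition 2 are negligible. So by (12), on $\mathcal G$,
$$\limsup_Np_i\le w_i(\hat f(i/K)+\omega).$$
As $w_i\le\varepsilon$, it follows that $\liminf_N\prod_i(1-p_i)\ge e^{-Z_\varepsilon(\hat f+\omega)}$ on $\mathcal G$. Fatou's lemma gives the first inequality of the proposition.

**Step 3: the right side of (13).** Given $(\Phi,\xi^-)$, the boxes are independent. Let $p_i$ now be the conditional probability that the inequality for $h^-$ fails in $Q_i$. Choose $n$, depending only on $\varepsilon$ and $M$, so that
$$\chi_i=e^{2(\xi_i^--2s)}\mathbf 1\{\xi_i^-\le n\}$$
has mean at least $1-\varepsilon$.

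When $\mathcal G$ holds, $\xi^-_i\le n$ and $\tau_i^-<\infty$, apply Proposition 3 with
$$z=z_i-(\xi_i^--2s)+\tau_i^-+2\delta.$$
For large $z_0$ this is at least $\max(\beta,(1-\varepsilon)z_i)$. By (10), Fatou's lemma in $\tau_i^-$, and (12), we get on $\mathcal G$
$$\liminf_Np_i\ge c_i\chi_i,\qquad\text{where } c_i=w_i(\hat f(i/K)-\omega)_+.$$
Hence $\limsup_N\prod_i(1-p_i)\le e^{-\Sigma}$, where $\Sigma=\sum_ic_i\chi_i$.

The $\chi_i$ are bounded, have finite range of dependence, and are independent of $\Phi$. So on $\mathcal G$,
$$\bar\Sigma:=E[\Sigma\mid\Phi]\ge(1-\varepsilon)\sum_ic_i,\qquad\operatorname{Var}(\Sigma\mid\Phi)\le C_\varepsilon\sum_ic_i^2\le\omega\bar\Sigma.$$
If $\bar\Sigma>0$, convexity and the bound $(1-e^{-y})/y\le y^{-1/2}$ give
$$e^{-\Sigma}\le e^{-\bar\Sigma}+|\Sigma-\bar\Sigma|\,\bar\Sigma^{-1/2}.$$
So $E[e^{-\Sigma}\mid\Phi]\le e^{-\bar\Sigma}+\sqrt\omega$ on $\mathcal G$, and this is trivial if $\bar\Sigma=0$. Taking expectations, with the reverse Fatou lemma, proves the last inequality. ∎

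## 7. Proof of the Theorem

**Convergence.** Given $b\ge1$, take a nonzero $f\in\mathcal F$ that depends only on $t$ and vanishes for $t\le b$. Then $\hat f$ is a constant $c>0$. By (5) and Proposition 8,
$$\liminf_{\varepsilon\to0}Ee^{-cZ_\varepsilon([0,1]^2)/2}\ge1-Ce^{-b}.$$
Since $b$ is arbitrary, the total masses are tight as $\varepsilon\to0$. So along some sequence $\varepsilon\to0$, the measures $Z_\varepsilon$ converge in law, in the weak topology, to a finite random measure $Z$. This measure does not depend on $(r_N)$.

The middle terms in Proposition 8 do not involve $\varepsilon$. Hence, along the full sequence $N\to\infty$,
$$Ee^{-\eta_N(f)}\longrightarrow Ee^{-Z(\hat f)}\qquad\text{for all } f\in\mathcal F.\tag{14}$$
The limit is the Laplace functional of the Poisson process $\eta$ with random intensity $Z(du)e^{-2t}dt$.

Since $\mathcal F$ is a convex cone, (14) gives joint convergence in law of $(\eta_N(f_1),\eta_N(f_2))$ for $f_1,f_2\in\mathcal F$. Every smooth compactly supported $f$ is the difference of the two functions $\int_{-\infty}^t(\partial_tf)_\pm$, which belong to $\mathcal F$. So $\eta_N(f)\to\eta(f)$ in law for all such $f$, and therefore $\eta_N\to\eta$ in law.

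**Positivity.** Take $\varepsilon=\frac1{16}$. Proposition 3, applied in one box as in Step 3, gives $\liminf_NP(\max h^->m_N)>0$. Apply Lemma 5 with $h^1=h|_U$, $h^2=h^-$, $t\equiv-b$ and $b$ large. We obtain constants $b,p>0$ such that, for large $N$,
$$P\Big(h_x>m_N-b\text{ for some }x\text{ with }x/N\in[\tfrac1{32},\tfrac{31}{32}]^2\Big)\ge p.\tag{15}$$

Let $O$ be nonempty and open, and let $O'\subset O\cap(0,1)^2$ be a closed square. Given $n$, place $n$ disjoint, nonadjacent translates of $V_{N'}$ in $NO'$, where $N'=\lfloor cN\rfloor$ and $c=c(n,O')>0$. By the Markov property, $h$ is the sum of independent DGFFs in these translates and an independent centered Gaussian field.

With probability at least $1-(1-p)^n$, one of the $n$ DGFFs has a point as in (15). By (1), the variance of the remaining field at such a point is bounded uniformly in $N$, and so is $m_N-m_{N'}$. Since $n$ is arbitrary,
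$$\lim_{\lambda\to\infty}\limsup_{N\to\infty}P\Big(\max_{NO'}h\le m_N-\lambda\Big)=0.\tag{16}$$

The maximizer over $NO'$ is a local maximum unless it lies within $r_N$ of the boundary of $NO'$. That strip has $o(N^2)$ points. By (6), with probability tending to one it contains no value above $m_N-\lambda$.

Choose $f\in\mathcal F$ that vanishes for $u\notin O$ and is at least $\lambda$ on $O'\times[-\lambda,\infty)$. Then (14) gives
$$P(Z(O)=0)\le Ee^{-Z(\hat f)}\le e^{-\lambda}+\limsup_{N\to\infty}P\Big(\max_{NO'}h\le m_N-\lambda\Big).$$
By (16), the right side tends to $0$ as $\lambda\to\infty$. ∎

**Remark.** The global maximum is a local maximum. So the Theorem and (5) give, in our normalization,
$$P(\max h\le m_N+t)\to E\exp\big(-\tfrac12e^{-2t}Z([0,1]^2)\big).$$
Tightness [BZ] and convergence [BDZ] of the maximum, which were inputs to the original proof, are thus corollaries of this one.
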